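\documentclass[12pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\la}{\lambda}

\title{Should Noisy Inspections Be Predictable?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal uses costly inspections to keep an agent at work. Shirking leaves persistent evidence, but an inspection yields only a noisy signal of it, so a passed inspection does not reset the relationship. Ball and Knoepfle analyze the noiseless problem and leave this one open. We solve it, for every signal distribution, whenever the agent knows whether evidence exists. The principal retests until the cumulative likelihood ratio favors innocence. For innovation tasks she then announces the next inspection date, and stronger evidence of innocence earns a later date. For maintenance tasks she returns at a Poisson time, and noise multiplies her cost by an explicit factor that depends only on the signal. When evidence accumulates unseen, we find the exact optimum under explicit conditions, which hold for every signal and every maintenance task if evidence accumulates fast enough.
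\end{abstract}

\section{Introduction}

Inspectors make mistakes. An audit can overlook diverted funds, and a laboratory can flag a clean sample. An inspection program must therefore say how to react to ambiguous results: when to retest, when to punish, and whether a good result should postpone the next visit.

\citet{BK}, henceforth BK, ask whether inspections should be predictable and find that the answer depends on the task. Periodic inspections suit \emph{innovation}, where work mainly brings about a breakthrough. Random inspections suit \emph{maintenance}, where work mainly averts a breakdown. In their model an inspection reveals without error whether shirking has left evidence. A pass wipes the slate clean, and the problem reduces to choosing one random time. BK point out that this reduction fails for noisy signals, and they leave that case open.

With noise, a shirker may survive an inspection and carry the evidence into the next one. His incentives depend on the entire future schedule, which can in turn depend on all earlier signals. This paper finds the optimal schedule. The signal may be discrete or continuous, may err in both directions, and need never be conclusive.

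The optimal policy groups inspections into \emph{investigations}. The principal repeats the test until the product of the likelihood ratios falls below one, and then clears the agent. An innocent agent is always cleared; a guilty one may never be. The problem renews when an investigation \emph{opens}, and the strength of the evidence at its close determines when the next one opens.

Suppose first that shirking creates evidence immediately. For an innovation task, a predictable policy is optimal whatever the noise (Theorem~\ref{t1}). In the leading case, the agent earns an inspection-free \emph{holiday} proportional to the log-likelihood ratio in his favor, up to a cap. For a maintenance task, good results earn nothing and investigations arrive at a constant rate (Theorem~\ref{t2}). Noise then multiplies the principal's cost by exactly
\[
 \exp\Big(\sum_{n\ge1}\varepsilon_n/n\Big),
\]
where $\varepsilon_n$ is the least sum of the two error probabilities attainable with $n$ signals.

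Next, let evidence arise gradually, unseen by the agent (Theorem~\ref{t3}). Good results now earn a holiday in maintenance too, and its length is given by a formula that involves no payoffs. At the end of the holiday an investigation opens with positive probability, and otherwise it arrives at a constant rate. In innovation, periodic investigations are optimal when clearance is decisive enough. This theorem does not cover all parameters; Section~\ref{s:gradual} says what remains open.

Finally, let the agent observe the evidence and choose among any finite set of actions, including repairs and cover-ups. Theorem~\ref{t4} solves this problem for every signal. It identifies the general source of the two regimes. The principal waits predictably as long as a guilty agent's best response makes his guilt last at least as long as an obedient agent's project would. She randomizes only when this ceases to be true.

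\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\toprule
 & Immediate evidence & Gradual evidence (Theorem~\ref{t3})\\
\midrule
Innovation & Earned holiday, announced date & Periodic\\
Maintenance & Constant hazard & Earned holiday, then random\\
\bottomrule
\end{tabular}
\caption{Optimal timing of investigations}
\end{table}

Section~\ref{s:model} gives the model and Section~\ref{s:inv} introduces investigations. Sections~\ref{s:imm}--\ref{s:gen} state the results, and Section~\ref{s:con} concludes. Proofs are in the appendix.

\subsection{Related literature}

The environment and the distinction between innovation and maintenance are due to BK. So are the use of work-then-shirk deviations to bound the cost and one step in our verification of incentives. With a perfect signal, our results return the policies of their Theorems 1, 2, 3(ii) and 4. Inspections also reveal a persistent state exactly in the main models of \citet{VMS} and \citet{AK}. \citet{GS} study the sequential acquisition of noisy information about a single action, and \citet{Wong} studies the design of signals about current effort. In \citet{CD}, the agent manipulates the tests. \citet{Har} shows that conditioning inspections on a firm's record strengthens limited penalties. Here the record matters because evidence can be missed.

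The policies have close relatives in statistics. An investigation is a one-sided sequential probability ratio test, and our cost factor is the reciprocal of a constant used by \citet{Lor}. The multiplier in our proofs evolves like the CUSUM statistic of \citet{Page}, whose exact optimality for change detection is due to \citet{Mou}; see \citet{Rit} for its interpretation as a game. The rule in Theorem~\ref{t1} has the form of the data-efficient CUSUM of \citet{BV}. They treat its drift and cap as design parameters and prove asymptotic optimality in a detection problem. In our incentive problem both are determined by the primitives, and the rule is exactly optimal. \citet{Par} schedules fallible inspections against an exogenous failure time. Our Lemma~\ref{l1} adapts the ladder method for stopping random walks \citep{DLT,NS}.

\section{Model}\label{s:model}

\subsection{Setting}

\paragraph{Environment} We follow BK. At each time $t\ge0$ an agent (he) privately works ($a_t=1$) or shirks ($a_t=0$); action paths are right-continuous. Work ends the project in a breakthrough at rate $\la_G$, and shirking ends it in a breakdown at rate $\la_B$. The agent and the principal (she) discount at rate $r>0$. Write
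\[
 \la_1=\la_G+r,\qquad \la_0=\la_B+r,\qquad \kappa=\la_G-\la_B .
\]

\paragraph{Payoffs} Let $u_a$ be the agent's flow payoff from action $a$, including the expected flow of terminal rewards. If he is to be fired at time $\zeta$, his payoff is the expectation of
\[
 \int_0^\zeta \exp\Big(-\int_0^t\la_{a_s}\de s\Big)u_{a_t}\de t .
\]
Let $U_a=u_a/\la_a$. Assume $U_0>U_1>0$ and normalize $U_1=1$. Then $b=u_0-\la_0>0$ is the flow gain from undetected shirking. Each inspection costs the principal $1$.

\paragraph{Evidence} The agent starts \emph{clean} ($\theta=0$). While he shirks he becomes \emph{guilty} ($\theta=1$) at rate $\delta$, and he then stays guilty. Neither player observes $\theta$. We allow $\delta=\infty$, in which case shirking makes him guilty at once and he can infer the state. As in BK, assume $\delta>b$, so that
\[
 \bar v=1-b/\delta\in(0,1].
\]

\paragraph{Inspection technology} An inspection draws a public signal from $Q_\theta$, independently across inspections given the states. The only assumption is $Q_0\ne Q_1$. Signals in the part of $Q_1$ that is singular to $Q_0$ are \emph{conclusive}. Let $L$ be the density of the rest of $Q_1$ with respect to $Q_0$. Throughout, $\E$ and $\Pp$ refer to a clean agent, so $\E L\le1$. In BK, $L=0$ almost surely.

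\subsection{Principal's problem}

The principal commits to a \emph{policy}. After each history of inspection dates and signals, the policy draws the time until the next inspection from a distribution on $[0,\infty]$. Immediate retests are allowed, so the dates satisfy $0\le T_1\le T_2\le\cdots$. The agent is fired after a conclusive signal, or at $\lim_nT_n$ if this limit is finite. In other words, he cannot go on while the retesting is unfinished.

A policy is \emph{feasible} if always working is a best response and its cost
\[
 C=\E\sum_{n\ge1}e^{-\la_1T_n}
\]
is finite. It is \emph{optimal} if it minimizes $C$ among feasible policies. It is \emph{predictable} if the next date is always a deterministic function of the history.

Finite cost implies that an obedient agent is never fired, which is also a requirement in BK. Subject to this requirement, nothing is lost by not firing after finitely many inconclusive signals: a set of such histories that is null under obedience is null under every deviation.

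\section{Warm-up: Investigations}\label{s:inv}

Consider repeated inspections at one date, and let $\Lambda_n=L_1\cdots L_n$, with $\Lambda_0=1$. An \emph{investigation} continues until
\[
 N=\min\{n\ge1:\Lambda_n<1\},
\]
when the agent is \emph{cleared with ratio} $\ell=\Lambda_N\in[0,1)$. Define
\[
 c=\E N,\qquad p=1-\E\ell>0 .
\]
The cost $c$ is finite because $\Pp(N>n)\le(\E\sqrt L)^n$ and $\E\sqrt L<1$. A guilty agent is cleared with a ratio in a set $B$ with probability $\E[\ell;\ell\in B]$. Thus $p$ is the probability that he is fired.\footnote{To avoid unending retests off path, one can fire the agent once $\Lambda_n\ge M$. By the maximal inequality for the supermartingale $\Lambda_n$, this changes the outcome of an investigation with probability at most $1/M$ in either state. Our policies are the limits as $M\to\infty$.} Let $\varepsilon_n$ be one minus the total variation distance between $Q_0^{\otimes n}$ and $Q_1^{\otimes n}$. The following identity is classical.

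\begin{prop}[Cost per conviction]\label{p1}
$c/p=\exp\big(\sum_{n\ge1}\varepsilon_n/n\big)$.
\end{prop}

Two binary examples recur below. The \emph{false-negative test} misses evidence with probability $\varepsilon$ and never accuses a clean agent. It has $\ell=\varepsilon$ and $c/p=1/(1-\varepsilon)$. The \emph{symmetric test} errs with probability $\varepsilon<1/2$ in each state. It has $\ell=\varepsilon/(1-\varepsilon)$ and $c/p=(1-\varepsilon)/(1-2\varepsilon)^2$.

\section{Optimal timing with immediate evidence}\label{s:imm}

\subsection{Innovation}

\begin{thm}[Earned holidays]\label{t1}
Suppose $\delta=\infty$ and $\la_G>\la_B$. For every signal, a predictable policy is optimal. If $u_0\ge u_1$, the following policy is uniquely optimal. The first investigation opens at time $\bar\tau$. After a clearance with ratio $\ell$, the next one opens after a holiday of length
\begin{equation}\label{e:hol}
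 \tau(\ell)=\min\Big\{\bar\tau,\ \frac{\log(1/\ell)}{\la_G-\la_B}\Big\}.
\end{equation}
The cap $\bar\tau$ is the unique solution of
\begin{equation}\label{e:cap}
 pU_0=(U_0-1)\,e^{\la_0\bar\tau}\Big(1-\E\big[\ell e^{-\la_0\tau(\ell)}\big]\Big).
\end{equation}
\end{thm}

Uniqueness is always up to null sets of histories. The policy can be run as an account of inspection-free time. The balance falls at unit speed, each signal adds $\log(1/L)/\kappa$ to it, and it is capped at $\bar\tau$. The principal inspects whenever the balance is not positive.

The principal knows that the agent works, yet she acts as though she were tracking a suspicion. The reason is that the shadow price of a guilty agent's payoff, which we call the \emph{score}, moves like the odds of guilt. A signal multiplies it by $L$. Between inspections it grows at rate $\kappa$, since a project that has not yet ended is more likely under shirking. The principal inspects when the score reaches a threshold. The incentive constraint puts a floor under the score, and the floor caps the holiday.

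\subsection{Maintenance}

Say that there are \emph{no ties} if $\Pp(\Lambda_n=1)=0$ for every $n\ge1$.

\begin{thm}[Random investigations]\label{t2}
Suppose $\delta=\infty$ and $\la_B>\la_G$. For every signal, it is optimal to open investigations at the constant rate $b/p$, regardless of past results. This policy is uniquely optimal if there are no ties. The minimal cost is
\[
 \frac{b}{\la_1}\exp\Big(\sum_{n\ge1}\frac{\varepsilon_n}{n}\Big).
\]
\end{thm}

Now the survival of the project is evidence of work. Time pushes the score down to its floor, so nothing is carried from one investigation to the next. The noiseless cost is $b/\la_1$. Hence all maintenance problems with immediate evidence rank signals in the same way, by $\sum_n\varepsilon_n/n$.

\section{Optimal timing with gradual evidence}\label{s:gradual}

Let $\delta<\infty$. An agent who has shirked is now unsure whether he is guilty, and he learns from the signals. Define
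\begin{equation}\label{e:AW}
 A(t)=1-(U_0-1)\frac{1-e^{-\la_0t}}{e^{\delta t}-1},\qquad
 W(t)=1-(U_0-1)\frac{e^{\la_0t}-1}{1-e^{-\delta t}} .
\end{equation}
Both tend to $\bar v$ as $t\downarrow0$. The function $A$ is increasing, and $W$ decreases to $-\infty$. Their meaning is as follows. If a holiday of length $t$ ends with value $1$ for a clean agent and $W(t)$ for a guilty one, then shirking throughout it is worth exactly $1$ to an agent who starts clean and $A(t)$ to one who starts guilty.

For the periodic policy, let $\tau^*>0$ be the unique solution of $W(\tau^*)=(1-p)A(\tau^*)$, and set
\[
 w^*=W(\tau^*),\qquad \beta=\frac{(\la_0+\delta)(1-w^*)}{u_0-\la_0w^*},\qquad \alpha=1-\beta e^{-\delta\tau^*}.
\]
For the random policy, suppose $k=\la_B-\la_G>0$ and set
\begin{equation}\label{e:omega}
 \omega(t)=\frac{(\delta+k)e^{kt}-ke^{(\delta+k)t}}{\delta},\qquad \hat\tau=\frac1\delta\log\Big(1+\frac\delta k\Big).
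\end{equation}
On $[0,\hat\tau]$, $\omega$ falls strictly from $1$ to $0$. Let $\hat w=\E\big[\ell A(\omega^{-1}(\ell))\big]$.

\begin{thm}[Gradual evidence]\label{t3}\leavevmode
\begin{enumerate}
\item[(i)] Suppose $0\le\kappa<\delta$ and
\begin{align}
 b&\ge(1-w^*)\big(\kappa+(\delta-\kappa)e^{-\delta\tau^*}\big),\label{e:c1}\\
 \ell\,(1-e^{-\delta\tau^*})&\le\alpha\,(e^{-\kappa\tau^*}-e^{-\delta\tau^*})\quad\text{almost surely}.\label{e:c2}
\end{align}
Then it is optimal to open investigations at the dates $\tau^*,2\tau^*,\dots$
\item[(ii)] Suppose $\la_B>\la_G$, $\delta>2\la_1-\la_0$, and $\hat w\le W(\hat\tau)$. Then the following policy is optimal. The first holiday has length $\hat\tau$, and a clearance with ratio $\ell$ earns a holiday of length $\omega^{-1}(\ell)$. When a holiday of length $t$ ends, an investigation opens with probability $\pi(t)$. Otherwise it arrives at rate $\hat\gamma$. Here
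\[
 \pi(t)=\frac{\bar v-W(t)}{\bar v-\hat w},\qquad \hat\gamma=\frac{u_0-\la_0\bar v}{\bar v-\hat w}.
\]
\end{enumerate}
\end{thm}

\subsection{Periodic investigations}

Condition \eqref{e:c1} says that an agent who has shirked for a whole period does not want to resume work at its end. Condition \eqref{e:c2} says that every clearance is decisive enough to earn the full holiday. It plays the role of the cap binding in \eqref{e:hol}. The next result gives examples, and a guarantee for signals that violate \eqref{e:c2}.

\begin{prop}[Fast evidence]\label{p2}
Suppose $\la_G>\la_B$ and $u_0>u_1$.
\begin{enumerate}
\item[(i)] For the false-negative and symmetric tests, at any error rate, Theorem~\ref{t3}(i) applies for all large $\delta$.
\item[(ii)] For any signal, let $\bar\tau$ solve \eqref{e:cap} and suppose $\delta>\max\{\kappa,1/\bar\tau\}$. The policy \eqref{e:hol}, with its cap lowered by at most $1/\delta$, is feasible and costs at most $e^{\la_1/\delta}\big(1-1/(\delta\bar\tau)\big)^{-1}$ times the cost of any feasible policy.
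\end{enumerate}
\end{prop}

\subsection{Random investigations}

The inequality $\delta>2\la_1-\la_0$ is also assumed by BK. The inequality $\hat w\le W(\hat\tau)$ says only that $\pi(\hat\tau)$ is a probability. It holds for every signal and every maintenance task once $\delta$ is large, since $\hat w\le1-p$ and $W(\hat\tau)\to1$. For a perfect signal it holds throughout the range of BK's Theorem 3(ii).

BK remark that noise should weaken the motive to space inspections apart without removing it. Formula \eqref{e:omega} measures the effect. The noiseless holiday $\hat\tau$ is granted only after conclusive proof of innocence, and every other clearance earns a shorter but positive holiday. Within an investigation there is no spacing.

For finite $\delta$ and hidden evidence, we do not determine the exact optimum outside Theorem~\ref{t3} and the last part of Theorem~\ref{t4}. In particular, maintenance with $\hat w>W(\hat\tau)$ remains open.

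\section{Recovery and concealment}\label{s:gen}

Now let the agent observe $\theta$ and choose from a finite set of actions. Action $a$ has flow payoff $u_a$ and effective discount rate $\la_a>0$. It makes a clean agent guilty at rate $\delta_a\in[0,\infty]$, and a guilty agent clean at rate $\rho_a\ge0$ (with $\rho_a=0$ if $\delta_a=\infty$). Work is action $1$, with $u_1=\la_1$ and $\delta_1=0$. Assume that some action has $u_a>\la_a$ and that
\[
 \bar v=1-\max_{a:\,u_a>\la_a}(u_a-\la_a)/\delta_a>0 .
\]
While no inspection can occur, a guilty agent's value $v$ falls at rate
\[
 \varphi(v)=\max_a\big\{u_a+\rho_a-(\la_a+\rho_a)v\big\}.
\]
This function is convex, decreasing, and positive for $v\le1$. Let $h(v)$ be minus its left derivative. It equals $\la_a+\rho_a$ for a best response $a$, so it is the rate at which the agent discounts his future as a guilty agent.

Let $\nu$ solve $\dot\nu=-\varphi(\nu)$ with $\nu(0)=\bar v$, and define
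\[
 \mu(t)=\frac{e^{\la_1t}}{\varphi(\nu(t))},\quad
 s(t,\ell)=\min\{s\ge0:\mu(s)\ge\ell\mu(t)\},\quad
 I(t)=\E\big[\ell\,\nu(s(t,\ell))\big].
\]
Let $\bar\tau$ be the first time at which $\nu(t)=I(t)$ or $h(\nu(t))>\la_1$, and let
\[
 \gamma=\frac{\varphi(\nu(\bar\tau))}{\nu(\bar\tau)-I(\bar\tau)}\in(0,\infty].
\]
Under the \emph{clock policy}, a public clock starts at $0$ and stops at $\bar\tau$. While it is stopped, an investigation opens at rate $\gamma$, which means at once if $\gamma=\infty$. A clearance with ratio $\ell$ sets the clock back to $s(\bar\tau,\ell)$.

\begin{thm}[General actions]\label{t4}
For every signal, the clock policy is optimal. Its cost is
\begin{equation}\label{e:K}
 K=\frac{c}{(1+\la_1/\gamma)e^{\la_1\bar\tau}-\E e^{\la_1s(\bar\tau,\ell)}} .
\end{equation}
If there are no ties, a predictable policy is optimal if and only if $\gamma=\infty$.

Suppose the only actions are work and shirk, with $\delta_0=\delta$, $\rho_0=0$, and $\rho_1+\la_G\ge\delta+\la_B$. Then the clock policy is also optimal when the agent does not observe $\theta$.
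\end{thm}

The quantity $\varphi(v)-\la_1(1-v)$ is a guilty agent's flow gain relative to obedience. As an announced inspection approaches, $v$ falls, and this gain shrinks as long as $h(v)<\la_1$. Advance notice then costs the principal nothing. Once $h(v)>\la_1$, further notice raises the gain, because the agent starts to destroy evidence or to risk a breakdown. The clock stops there, and the remaining wait is random. A cover-up can therefore make surprise optimal even for an innovation task.

\section{Conclusion}\label{s:con}

With immediate evidence, the link between innovation and predictability, and between maintenance and surprise, holds for every inspection signal. Periodicity does not survive in general: the date of the next visit is known in advance but depends on the last result. In all the cases we solve, the same rule decides when to stop testing, and the task decides what a clearance earns.

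\appendix
\section{Main proofs}

\subsection{Preliminaries}

\paragraph{Notation} Write $\Delta f(m)=f(m)-\E f(m\ell)$. Let $\Pi_j$ be the product of $j$ independent copies of $\ell$, with $\Pi_0=1$. For a policy $\sigma$, let $T$ be the first inspection date, $F$ its law, and $S(t)=\Pp(T>t)$, with $S(0-)=1$. A superscript $+$ refers to the continuation policy after that inspection, so $C=\E[e^{-\la_1T}(1+C^+)]$. If $\sigma$ is feasible then so is $\sigma^+$, almost surely, since the agent can work until $T$ and deviate afterwards.

\begin{lem}[Retesting]\label{l1}
Let $J$ be Lipschitz on $[0,\hat m]$. Suppose $G=\Delta J$ is concave and nondecreasing, with $G(\hat m)\le c$. Put $H(m)=G(m\wedge\hat m)$. Then
\begin{equation}\label{e:ext}
 J(m)=J(0)+\sum_{j\ge0}\E H(m\Pi_j)
\end{equation}
extends $J$ to a concave function on $[0,\infty)$ with $\Delta J=H$ and $J(m)\le J(0)+B\sqrt m$ for some $B$. Moreover,
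\begin{equation}\label{e:test}
 J(m)-\E J(mL)\le H(m)/c\le1\qquad\text{for all }m\ge0.
\end{equation}
The function $G$ is concave and nondecreasing whenever $J'$ is nonincreasing and concave in $\log m$ on $(0,\hat m)$, and $G'(\hat m-)\ge0$.
\end{lem}

\begin{proof}
We have $0\le H(m)\le B'\sqrt m$ for some $B'$, and $\E\sqrt\ell<1$. So the series converges and satisfies the bound. It telescopes for $m\le\hat m$, its terms are concave, and $\Delta J=H$.

Let $N^\uparrow=\min\{n\ge1:\Lambda_n\ge1\}$. Reversing the order of $L_1,\dots,L_n$ turns $\{N>n\}$ into the event that $\Lambda_n$ is a weak record maximum. The number of such records is geometric, so summing over $n\ge0$ gives $c=1/\Pp(N^\uparrow=\infty)$.

The positive $\Pi_j$ are distributed as the positive strict record minima of $(\Lambda_n)$, and $H(0)=0$. The same reversal therefore gives
\[
 J(m)-J(0)=\E\sum_{n<N^\uparrow}H(m\Lambda_n).
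\]
Since $L_{n+1}$ is independent of the first $n$ signals, $\E J(mL)-J(0)$ is the same sum with $\Lambda_{n+1}$ in place of $\Lambda_n$. Subtracting,
\[
 J(m)-\E J(mL)=H(m)-\E\big[H(m\Lambda_{N^\uparrow});N^\uparrow<\infty\big]\le H(m)\,\Pp(N^\uparrow=\infty),
\]
because $H$ is nondecreasing. This is \eqref{e:test}. For the last statement, note that
\begin{equation}\label{e:Gp}
 G'(m)=pJ'(m)-\E\big[\ell\,(J'(m\ell)-J'(m))\big].
\end{equation}
The first term is nonincreasing. The expectation is nondecreasing by concavity in $\log m$.
\end{proof}

The next lemma turns a one-inspection inequality into a bound for all policies. A \emph{multiplier} $x$ will be a score $m\ge0$ or a pair $(z,m)$.

\begin{lem}[Iteration]\label{l2}
Let $\mathcal E(x,\sigma)\ge-B(1+\sqrt m)$ for all multipliers $x$ and feasible $\sigma$. Suppose each $x$ has a deterministic path $(x_t)$ with $m_t\le e^{\la_1t}(m+B)$ such that
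\[
 \mathcal E(x,\sigma)\ge\E\big[e^{-\la_1T}\mathcal E(x^+,\sigma^+)\big],
\]
where $x^+$ is $x_T$ with its score multiplied by $L$. Then $\mathcal E\ge0$.
\end{lem}

\begin{proof}
Iterate $n$ times, and let $M_n$ be the score after the $n$th inspection. Since $\E L\le1$, we have $\E[e^{-\la_1T_n}M_n]\le m+B(1+C)$. Since $C<\infty$, we have $\E e^{-\la_1T_n}\to0$. By Cauchy--Schwarz, the lower bound $-B\,\E[e^{-\la_1T_n}(1+\sqrt{M_n})]$ tends to $0$.
\end{proof}

\subsection{Proof of Proposition~\ref{p1}}

Let $\Pp_\theta$ be the law of the signals in state $\theta$, and set $L=\infty$ on conclusive signals. The Sparre Andersen identity \citep[Section XII.7]{Fel}, applied to the walk $-\log\Lambda_n$, states that for $0<x<1$,
\[
 1-\E_\theta x^N=\exp\Big(-\sum_{n\ge1}\frac{x^n}{n}\Pp_\theta(\Lambda_n<1)\Big).
\]
Infinite steps are covered by truncating them and passing to the limit. For $\theta=1$, let $x\uparrow1$ to get $p=\exp(-\sum_n\Pp_1(\Lambda_n<1)/n)$. For $\theta=0$, divide by $1-x$ first to get $c=\exp(\sum_n\Pp_0(\Lambda_n\ge1)/n)$. Finally, $\varepsilon_n=\Pp_0(\Lambda_n\ge1)+\Pp_1(\Lambda_n<1)$. \qed

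\subsection{Proof of Theorem~\ref{t4}}

We prove this theorem first because Theorems~\ref{t1} and \ref{t2} follow from it.

\paragraph{The policy is feasible} The right derivative of $\log\mu$ is $\la_1-h(\nu(t))$, which is nonincreasing in $t$. Until $h(\nu(t))$ exceeds $\la_1$, the function $\mu$ is thus strictly increasing and then constant (either part may be absent), and $I$ is continuous. We have $\nu(0)-I(0)=p\bar v>0$. Also $\nu$ reaches $0$ in finite time, and $I\ge0$ until then. So $\bar\tau$ is finite and $\bar\nu:=\nu(\bar\tau)\ge I(\bar\tau)\ge0$.

Assign value $1$ to a clean agent, and value $\nu(t)$ to a guilty agent when the clock reads $t$. An investigation then gives them $1$ and $I(\bar\tau)$. These bounded values solve the agent's Bellman equations. For a clean agent, $u_a-\la_a\le\delta_a(1-\nu)$ because $\nu\le\bar v$, with equality for work; an action with $\delta_a=\infty$ yields $\nu\le1$. For a guilty agent, $\dot\nu+\varphi(\nu)=0$ while the clock runs, and $\bar\nu=I(\bar\tau)+\varphi(\bar\nu)/\gamma$ when it stops. Successive investigations are separated by positive gaps whose law depends only on the state, so they do not accumulate. Hence work is a best response.

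If the cost is $K$ at clock time $0$, it is $Ke^{\la_1t}$ at clock time $t$. The renewal equation $(1+\la_1/\gamma)Ke^{\la_1\bar\tau}=c+K\E e^{\la_1s(\bar\tau,\ell)}$ gives \eqref{e:K}.

\paragraph{Multipliers} Let $m(t)=\la_1K\mu(t)$, $\underline m=m(0)$, and $\bar m=m(\bar\tau)$. Define
\[
 J(m)=K+m\bar v\quad(m\le\underline m),\qquad J(m(t))=Ke^{\la_1t}+m(t)\nu(t)\quad(t\le\bar\tau).
\]
The last expression has derivative $\dot m\nu$. So $J$ is well defined on $[0,\bar m]$, and $J'(\ell\bar m)=\nu(s(\bar\tau,\ell))$. As a function of $\log m$, $J'$ has slope $0$ below $\underline m$ and slope $-\varphi(\nu)/(\la_1-h(\nu))$ above it. Hence $J'$ is nonincreasing and concave in $\log m$. Also $G'(\bar m-)\ge\bar\nu-I(\bar\tau)\ge0$, and by \eqref{e:K},
\[
 G(\bar m)=Ke^{\la_1\bar\tau}-K\E e^{\la_1s(\bar\tau,\ell)}+\bar m\,(\bar\nu-I(\bar\tau))=c .
\]
Extend $J$ by Lemma~\ref{l1} with $\hat m=\bar m$. By \eqref{e:Gp}, $G'$ is either strictly decreasing just below $\bar m$ or identically $p\bar v$. So $H(m)<c$ for $m<\bar m$.

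\paragraph{Waiting} To each $m\ge\underline m$ we attach numbers $g$ and $d>0$ such that $\varphi(v)\ge g-dv$ for all $v\le\bar v$, and such that
\[
 R(m)=gm+(\la_1-d)mJ'(m)-\la_1J(m)
\]
is zero on $[\underline m,\bar m]$ and positive above $\bar m$. For $m=m(t)<\bar m$, take the affine piece of $\varphi$ to the left of $\nu(t)$. Then $R=m(t)\varphi(\nu(t))-\la_1Ke^{\la_1t}=0$. For $m\ge\bar m$ there are two cases.

\emph{Case 1: $\gamma=\infty$ and $\mu$ is strictly increasing on $[0,\bar\tau]$.} Keep the piece used just before $\bar\tau$, which has $d<\la_1$. Here $G'(\bar m-)=0$, so $H'$ is Lipschitz in $\log m$, and by \eqref{e:ext} so is $J'$. Let $B'$ be the Lipschitz constant of $J'$. Below $\bar m$ the constant is at most $B=\varphi(\bar\nu)/(\la_1-d)$. Above $\bar m$ we have $J'(m)=\E[\ell J'(m\ell)]$, so there it is at most $(1-p)B'$. Thus $B'\le B$. Since $J'\le\bar\nu$ above $\bar m$, almost everywhere in that range
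\[
 R'=g-dJ'+(\la_1-d)mJ''\ge\varphi(\bar\nu)-(1-p)\varphi(\bar\nu)>0 .
\]
Finally, $R(\bar m)=0$ by continuity.

\emph{Case 2: otherwise.} Now $h(\bar\nu)\ge\la_1$, while $h\le\la_1$ on $(\bar\nu,\bar v]$. So $\bar\nu$ minimizes $\varphi(v)+\la_1v$ over $v\le\bar v$. Let $g$ be the minimum and let $d=\la_1$. The function $gm-\la_1J(m)$ is convex, negative at $0$, and zero at $\bar m$. It is therefore positive above $\bar m$.

\paragraph{Lower bound} Take any feasible $\sigma$. Let $V\ge0$ be a guilty agent's value under $\sigma$. Let $y_t$ be his value given $T>t$, and let $w(T)=\E[LV^+\mid T]$ be his value as the first inspection takes place. Put $Y=Sy$ and $Y(0-)=V$. Until $T$ he faces a deterministic control problem in which becoming clean is worth $1$. Its Bellman equation, as an identity of measures on $[0,\infty)$, is
\begin{equation}\label{e:bell}
 -\de Y=w\de F+S\varphi(y)\de t .
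\end{equation}
A clean agent must not gain by taking action $a$ briefly at time $t$. Since $y$ is right-continuous, this requires $u_a-\la_a\le\delta_a(1-y_t)$, or $y_t\le1$ if $\delta_a=\infty$. So $y_t\le\bar v$ whenever $S(t)>0$. Also $V\le\bar v$, because after the inspections at date $0$ the agent has either been fired or holds such a value.

Let $\mathcal E(m,\sigma)=C+mV-J(m)$. Start the score at $m_0=\max\{m,\underline m\}$ and let $\dot m_t=(\la_1-d)m_t$, with $d$ evaluated at $m_t$. Apply the product rule and \eqref{e:bell} to $e^{-\la_1t}(m_tY-SJ(m_t))$, which vanishes at infinity. The result is
\begin{equation}\label{e:slack}
\begin{aligned}
 \mathcal E(m,\sigma)={}&(m_0-m)(\bar v-V)+\E\big[e^{-\la_1T}\big(1+J(m_TL)-J(m_T)\big)\big]\\
 &+\int_0^\infty e^{-\la_1t}S(t)\big[R(m_t)+m_t\big(\varphi(y_t)-g+dy_t\big)\big]\de t\\
 &+\E\big[e^{-\la_1T}\mathcal E(m_TL,\sigma^+)\big].
\end{aligned}
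\end{equation}
The first three terms are nonnegative. Lemma~\ref{l2} gives $\mathcal E\ge0$, and at $m=0$ this reads $C\ge K$.

\paragraph{Equality} If $\sigma$ is optimal, then $\mathcal E(0,\sigma)=0$, so every term in \eqref{e:slack} vanishes at every step, almost surely. In particular $V=\bar v$, no inspection occurs at a score below $\bar m$, and no time passes at a score above $\bar m$.

Consider Case 2 without ties. The first inspection occurs at score $\bar m$ and starts an investigation. After a clearance with $\ell>0$, the continuation policy has $\mathcal E\ge0$ with equality at the score $\ell\bar m$. Its guilty value must therefore be $J'(\ell\bar m)$. Hence
\begin{equation}\label{e:w}
 w(T)=\E[\ell J'(\ell\bar m)]=I(\bar\tau).
\end{equation}
Now suppose $\gamma<\infty$ and $T$ is deterministic. By \eqref{e:bell}, $y=\nu$ before $T$ and $\nu(T)=I(\bar\tau)<\bar\nu$, so $T>\bar\tau$. As $h(\bar\nu)>\la_1$, the term $\varphi(y_t)-g+\la_1y_t$ is positive on $(\bar\tau,T)$. This contradicts optimality. Conversely, if $\gamma=\infty$, the clock policy is predictable.

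\paragraph{Hidden evidence} Hiding $\theta$ only removes deviations, so the clock policy stays feasible. The inequality $\rho_1+\la_G\ge\delta+\la_B$ says that work attains the maximum in $\varphi(v)$ for all $v\le\bar v$. Redefine $V$, $y$, and $w$ as the payoffs of a guilty agent who always works. The bound $y\le\bar v$ comes from shirking briefly and then working forever, which requires no knowledge of $\theta$. Equation \eqref{e:bell} still holds, and the lower bound follows as before. \qed

\subsection{Proof of Theorem~\ref{t1}}

With $\delta=\infty$ the agent knows the state. Theorem~\ref{t4} applies with $\bar v=1$ and $\varphi(v)=\max_{a\in\{0,1\}}(u_a-\la_av)$. Since $h\le\la_1$ everywhere, $\gamma=\infty$.

If $u_0\ge u_1$, then $\varphi(v)=u_0-\la_0v$ for $v\ge0$. So $\nu(t)=U_0-(U_0-\bar v)e^{\la_0t}$, and $\mu$ is proportional to $e^{\kappa t}$. Then $\bar\tau-s(\bar\tau,\ell)$ is \eqref{e:hol}, and $\nu(\bar\tau)=I(\bar\tau)$ is \eqref{e:cap}. The right side of \eqref{e:cap} is strictly increasing in $\bar\tau$. We are in Case 1, and the score always grows at rate $\kappa>0$. The equality conditions force an inspection exactly when the score is at least $\bar m$, which proves uniqueness. \qed

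\subsection{Proof of Theorem~\ref{t2}}

Here $\varphi(v)=u_0-\la_0v$ for $v\le1$, so $h=\la_0>\la_1$. Thus $\bar\tau=0$, $\gamma=b/p$, and $K=cb/(p\la_1)$. Proposition~\ref{p1} gives the cost. Without ties, an optimal policy has $V=1$ and $y=1$ by \eqref{e:slack}, and $w=1-p$ by \eqref{e:w}. Then \eqref{e:bell} becomes $p\de F=bS\de t$, so $T$ is exponential with rate $b/p$. The same argument applies after each clearance. \qed

\subsection{Proof of Theorem~\ref{t3}}

\paragraph{Holiday values} Suppose that a clean and a guilty agent will have values $1$ and $w$ after a holiday of length $t$. Shirking throughout it gives them
\begin{equation}\label{e:val}
 v^0(t)=v^1(t)+(1-w)e^{-(\la_0+\delta)t},\qquad v^1(t)=U_0-(U_0-w)e^{-\la_0t},
\end{equation}
respectively. For $w=W(t)$ these are $1$ and $A(t)$.

\paragraph{The policies are feasible} Tell the agent the state at all times except in the interior of a holiday. This can only help him. Assign value $1$ to an agent known to be clean. Assign to a guilty agent $A(t)$ at the start and $W(t)$ at the end of a holiday of length $t$, and $\bar v$ during the exponential wait in (ii). An investigation then gives a guilty agent $w^*$ in (i) and $\hat w$ in (ii). By the definitions of $\tau^*$, $\pi$, and $\hat\gamma$, these are the values of always shirking. We check that no deviation improves on them.

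A guilty agent with value $v$ prefers shirking if $b\ge\kappa(1-v)$. This holds in (ii) because $\kappa<0$ and $v\le1$, and in (i) by \eqref{e:c1} because $v\ge w^*$. During the exponential wait a clean agent is indifferent, since $b=\delta(1-\bar v)$.

There remains a clean agent who shirks for a total time $s$ during a holiday of length $t$. He gains $b$ per unit of shirking, and the discount factor after $x$ units of shirking is at most $e^{-\la_0x}$. His net gain is therefore at most
\[
 f(s)=(U_0-1)(1-e^{-\la_0s})-Be^{\kappa s}(1-e^{-\delta s}),\qquad B=e^{-\la_1t}(1-W(t))>0 .
\]
We have $f(0)=f(t)=0$. In (i),
\[
 e^{\la_0s}f'(s)=b-B\big(\kappa e^{\la_1s}+(\delta-\kappa)e^{(\la_1-\delta)s}\big)
\]
is concave, and it is nonnegative at $s=\tau^*$ by \eqref{e:c1}. So $f$ falls and then rises, and $f\le0$. In (ii) we use BK's argument. We have
\[
 f''+(\delta+2k)f'=b(\delta+\la_0-2\la_1)e^{-\la_0s}+Bk(\delta+k)e^{-ks}(1-e^{-\delta s})>0,
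\]
so $f$ has no interior maximum and again $f\le0$.

\paragraph{Two multipliers} For a feasible $\sigma$, let $V^\theta$ be the payoff from always shirking, starting in state $\theta$. Define $w^\theta$ and $Y^\theta$ from it as before, so $w^0=\E[V^{0+}\mid T]$ and $w^1=\E[LV^{1+}\mid T]$. The agent can work until any date and shirk from then on. Hence $V^0\le1$ and $X:=Y^0-S\le0$. The payoffs satisfy
\begin{align*}
 -\de Y^1&=w^1\de F+(u_0S-\la_0Y^1)\de t,\\
 -\de X&=(w^0-1)\de F+\big(\delta(Y^1-\bar vS)-(\la_0+\delta)X\big)\de t .
\end{align*}
Let the weights $z$ on a clean shirker and $m$ on a guilty one evolve by
\begin{equation}\label{e:flow}
 \dot z=(\kappa-\delta)z+\eta,\qquad \dot m=\delta z+\kappa m,\qquad \eta\ge0 .
\end{equation}
For a function $J(z,m)$, put
\[
 R=u_0m-\delta z\bar v+\dot mJ_m+\dot zJ_z-\la_1J .
\]
Differentiate $e^{-\la_1t}(mY^1+zX-SJ)$. By \eqref{e:flow}, the terms in $Y^1$ and $X$ cancel except for $\eta X$, leaving
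\begin{multline}\label{e:id}
 mV^1+z(V^0-1)-J(z,m)=\int_0^\infty e^{-\la_1t}(SR-\eta X)\de t\\
 +\E\big[e^{-\la_1T}\big(m_Tw^1+z_T(w^0-1)-J(z_T,m_T)\big)\big].
\end{multline}
In each case we keep $z$ bounded and construct $J\le B(1+\sqrt m)$ with two properties.
\begin{enumerate}
\item[(a)] $J(z,m)\le1+\E J(z,mL)$.
\item[(b)] From any $(z,m)$, one can weakly raise $z$ without changing $J$ and then follow \eqref{e:flow} with $R\ge0$ at almost all times.
\end{enumerate}
Let $\mathcal E=C+mV^1+z(V^0-1)-J$. Raising $z$ as in (b) cannot raise $\mathcal E$. So \eqref{e:id}, (a), and Lemma~\ref{l2} give $\mathcal E\ge0$, and hence
\begin{equation}\label{e:lb}
 C\ge J(z,0).
\end{equation}

We will define $J(z,\cdot)$ up to a threshold $\hat m(z)$ and extend it by Lemma~\ref{l1}, which gives (a). The next lemma gives $R\ge0$ beyond the threshold. Derivatives of \eqref{e:ext} are taken term by term, using the branch $H=G(z,\hat m(z))$ whenever $m\Pi_j\ge\hat m(z)$.\footnote{This gives the derivative along a path at almost every $t>0$. Each term is Lipschitz in $t$, and $m_t\Pi_j$ and $\hat m(z_t)$ have equal derivatives almost everywhere on the set where they coincide. In both constructions, the $j$th derivative is locally bounded by a constant times $\Pi_j+1\{\Pi_j\ge\epsilon\}$ for some $\epsilon>0$, and these bounds have summable means.}

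\begin{lem}[Waiting beyond the threshold]\label{l3}
Fix $z$ and $\dot z$ with $\hat m=\hat m(z)>0$. Suppose $R$ is nondecreasing in $m$ on $[0,\hat m)$ and tends to $0$ at $\hat m$. Suppose also that $\de\hat m/\de t=\delta z+\kappa\hat m$ or $G_m(z,\hat m-)=0$. Then $R\ge0$ on $[\hat m,\infty)$.
\end{lem}

\begin{proof}
As $m\uparrow\hat m$, only the term $j=0$ in \eqref{e:ext} can make $R$ jump. The jump is $(\de\hat m/\de t-\delta z-\kappa\hat m)\,G_m(z,\hat m-)=0$. So $R(\hat m)=0$.

For $m\ge\hat m$, neither $\Delta J$ nor $\Delta(\dot zJ_z)$ depends on $m$, and $J_m(m)=\E[\ell J_m(m\ell)]$. Hence
\[
 \Delta R(m)=pu_0m-\delta z\,\E\big[(1-\ell)J_m(m\ell)\big]+\text{constant}.
\]
This is nondecreasing because $J$ is concave in $m$. Comparing with $m=\hat m$ gives
\[
 R(m)\ge\E\big[R(m\ell)-R(\hat m\ell)\big]\ge\E\big[R(m\ell);\,m\ell\ge\hat m\big],
\]
since $R$ is nonpositive and nondecreasing below $\hat m$. Iterate this inequality. The function $R$ is bounded on $[\hat m,m]$ and $\Pp(m\Pi_j\ge\hat m)\to0$, so $R(m)\ge0$.
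\end{proof}

\paragraph{Periodic solution} The policy costs $K=c/(e^{\la_1\tau^*}-1)$. Take $w=w^*$ in \eqref{e:val}, and for $t\in[0,\tau^*]$ let
\[
 \Gamma(t;z,m)=Ke^{\la_1(\tau^*-t)}+mv^1(t)+z(v^0(t)-1).
\]
With $\varphi^*=u_0-\la_0w^*$ and $m^\circ=\la_1Ke^{\la_1\tau^*}/\varphi^*$,
\begin{equation}\label{e:br}
 \Gamma_t=\varphi^*e^{-\la_0t}\big[m+z(1-\beta e^{-\delta t})-m^\circ e^{-\kappa t}\big].
\end{equation}
For $z>0$ the bracket is strictly increasing in $t$, so $\Gamma$ has a unique minimizer. The derivative of $v^0$ has the sign of $1-\beta e^{-\delta t}$, and $v^0(0)=v^0(\tau^*)$. Hence $\beta>1$ and $0<\alpha<1$. Define $z_0$ by $\alpha z_0=m^\circ e^{-\kappa\tau^*}$. The minimizer is $\tau^*$ exactly on the triangle
\[
 \mathcal T=\{(z,m):m+\alpha z\le\alpha z_0\},
\]
where the minimum is $K+mA(\tau^*)$.

Take $\eta=0$. The path \eqref{e:flow} from $(z_0,0)$ is
\[
 z_s=z_0e^{(\kappa-\delta)s},\qquad m_s=z_0e^{\kappa s}(1-e^{-\delta s}).
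\]
For $s\le\tau^*$, the bracket in \eqref{e:br} at $(z_s,m_s)$ vanishes at $t=\tau^*-s$. Define $\hat m(z_s)=m_s$ for $s\le\tau^*$. For $0<z\le z_{\tau^*}$ define $\hat m(z)=m^\circ+(\beta-1)z$, which is where the bracket vanishes at $t=0$. The triangle $\mathcal T$ lies below $\hat m$, strictly so for $z<z_0$. For $m\le\hat m(z)$, let $J(z,m)=\min_t\Gamma(t;z,m)$.

We claim that $m\le\hat m(z)$ implies $(z,\ell m)\in\mathcal T$. By \eqref{e:c2}, $\ell\le\alpha$. So
\[
 \ell m_s+\alpha z_s=z_0e^{\kappa s}\big(\ell+(\alpha-\ell)e^{-\delta s}\big)
\]
is convex in $s$. It equals $\alpha z_0$ at $s=0$, and it is at most $\alpha z_0$ at $s=\tau^*$ by \eqref{e:c2}. For $z<z_{\tau^*}$, both $z$ and $\hat m(z)$ are smaller than at $s=\tau^*$. This proves the claim.

It follows that $G(z,m)=J(z,m)-K-mw^*$. This is concave in $m$ as a minimum of affine functions. It is nondecreasing because $v^1\ge w^*$, and it is at most $c$ by the choice $t=0$. So Lemma~\ref{l1} applies.

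A direct computation shows that the expression $R$ formed from $\Gamma(t;\cdot,\cdot)$ equals $\Gamma_t$. Below $\hat m$ the minimizer is positive, so the envelope theorem gives
\[
 R=\varphi^*e^{-\la_0\tau^*}\min\{0,\,m+\alpha z-\alpha z_0\}.
\]
The threshold follows \eqref{e:flow} for $z>z_{\tau^*}$, and $G_m(z,\hat m-)=v^1(0)-w^*=0$ otherwise. By Lemma~\ref{l3}, $R\ge0$ whenever $m+\alpha z\ge\alpha z_0$ and $z<z_0$. From inside $\mathcal T$, raise $z$ to the boundary, which leaves $J$ unchanged. Thereafter $m+\alpha z$ has derivative $\kappa(m+\alpha z)+\delta(1-\alpha)z\ge0$. This proves (b), and \eqref{e:lb} gives $C\ge K$.

\paragraph{Random solution} For a constant $\bar m>0$ and $t\in[0,\hat\tau]$, let
\[
 z(t)=\frac{k\bar m}{\delta}e^{(k+\delta)t},\qquad m(t)=\bar m\,\omega(t).
\]
Then $-m'=\delta z-km=(k+\delta)z(1-e^{-\delta t})$. So this curve solves \eqref{e:flow} with $\eta=0$ as $t$ runs \emph{down} to $0$. Define $J_0$ on $[0,\bar m]$ by
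\[
 J_0'(m(t))=A(t),\qquad \la_1J_0(\bar m)=\bar m(u_0-k\bar v).
\]
The quantity $\Delta J_0(\bar m)$ is a positive multiple of $\bar m$. Choose $\bar m$ to make it equal to $c$.

The function $1-A$ is proportional to the product of $(1-e^{-\la_0t})/t$ and $t/(e^{\delta t}-1)$. Both are positive, decreasing, and convex, so $A$ is increasing and concave. The function $\omega$ is decreasing and concave, so $x\mapsto\omega^{-1}(e^x)$ is too. Therefore $J_0'$ is decreasing and concave in $\log m$. Also $(\Delta J_0)'(\bar m-)=\bar v-\hat w>0$, since $\hat w\le W(\hat\tau)<\bar v$. By Lemma~\ref{l1}, $\Delta J_0$ is concave and nondecreasing on $[0,\bar m]$.

For $z=z(t)$, let $\hat m(z)=m(t)$, and let $J(z,\cdot)$ be the extension \eqref{e:ext} of $J_0$ from $[0,\hat m(z)]$. Take $\eta=0$ until $z$ reaches $z(0)$, and then choose $\eta$ to hold $z$ there. In both phases, $\de\hat m/\de t=\delta z-k\hat m$.

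From \eqref{e:AW},
\[
 (1-e^{-\delta t})(u_0-\la_0A-A')=\delta(A-\bar v).
\]
It follows that the two sides of
\[
 \la_1J_0(m(t))=m(t)\big(u_0-kA(t)\big)+\delta z(t)\big(A(t)-\bar v\big)
\]
have the same derivative. They agree at $t=0$, so the identity holds. Thus for $m(t)<\hat m(z)$,
\[
 R(z,m(t))=-\delta\big(z(t)-z\big)\big(A(t)-\bar v\big).
\]
This is nondecreasing in $m$ and tends to $0$ at $\hat m(z)$, so Lemma~\ref{l3} applies. If $m<\hat m(z)$, raise $z$ until $\hat m(z)=m$, which leaves $J$ unchanged. Thereafter $m\ge\hat m(z)$, because the two solve the same linear equation. This proves (b), so $C\ge J_0(0)$.

It remains to show that the policy attains this bound. Let $\sigma_t$ be the policy started with a holiday of length $t$, and let $\mathcal E(t)=\mathcal E(z(t),m(t),\sigma_t)$. In \eqref{e:id}, the path stays on the curve, where $R=0$. We have $X=0$ during the exponential wait, and the first inspection occurs at $m_T=\bar m$. Since $J_0(\bar m)=c+\E J_0(\bar m\ell)$, we obtain
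\[
 \mathcal E(t)=\E_{\sigma_t}\big[e^{-\la_1T}\big]\;\E\,\mathcal E(\omega^{-1}(\ell)).
\]
The first factor is below $1$ for $t>0$. Averaging over $t=\omega^{-1}(\ell)$ shows that the second factor is zero. Hence $\mathcal E(\hat\tau)=0$, that is, the policy costs $J_0(0)$. \qed

\subsection{Proof of Proposition~\ref{p2}}

Note that $b-\kappa=u_0-u_1>0$.

\paragraph{Part (i)} For both tests, $\ell$ is the constant $1-p$. As $\delta\to\infty$, the period $\tau^*$ converges to the solution $\tau>0$ of $(U_0-1)(e^{\la_0\tau}-1)=1-\ell$. Also $w^*\to\ell$ and $\alpha\to1$. So \eqref{e:c1} and \eqref{e:c2} hold for large $\delta$ provided that $b>\kappa(1-\ell)$ and $\ell<e^{-\kappa\tau}$. The first is clear. For the second, $\kappa\tau<b\tau<1-\ell$, so $\ell<1-\kappa\tau\le e^{-\kappa\tau}$.

\paragraph{Part (ii)} Let $K_\infty$, $J_\infty$, $R_\infty$, and $\underline m$ be the objects from the proof of Theorem~\ref{t4} for $\delta=\infty$. There, $(g,d)=(u_0,\la_0)$ at every score. Set $J(z,m)=J_\infty(z+m)-z$ for $0<z\le\underline m$, and take $\eta=0$. With $x=z+m$, concavity gives
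\[
 J_\infty(z+mL)\ge\frac zxJ_\infty(x)+\frac mxJ_\infty(xL),
\]
so (a) follows from \eqref{e:test}. If $x<\underline m$, raise $z$ until $x=\underline m$; this leaves $J=K_\infty+m$ unchanged. Along \eqref{e:flow}, $z$ falls, $\dot x=\kappa x$, and $R(z,m)=R_\infty(x)\ge0$. So (b) holds, and by \eqref{e:lb} every feasible policy costs at least $K_\infty$.

The clock policy for the given $\delta$ is feasible when the agent observes $\theta$, and hence when he does not. As in the proof of Theorem~\ref{t1}, it has the form \eqref{e:hol}. Its cap $\tau'<\bar\tau$ solves \eqref{e:cap} with $U_0-1$ replaced by $U_0-\bar v=(U_0-1)(1+\la_0/\delta)$. The last factor in \eqref{e:cap} is nondecreasing in the cap, so $e^{\la_0(\bar\tau-\tau')}\le1+\la_0/\delta$ and $\bar\tau-\tau'\le1/\delta$. By \eqref{e:K}, the cost of the policy with cap $t$ is
\[
 \frac{c\,e^{-\la_1t}}{\E\big[1-e^{-\la_1\min\{t,\,\log(1/\ell)/\kappa\}}\big]} .
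\]
The denominator is concave in $t$ and vanishes at $0$. So the cost at $\tau'$ is at most $K_\infty e^{\la_1/\delta}\,\bar\tau/\tau'$, which gives the bound. \qed

\end{document}
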